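\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\title{Sharp Move Counts under Vertex- and Area-Centroid Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Guan proved that two simple $n$-gons of the same orientation are joined
through simple polygons by finitely many moves of single vertices toward or
away from the vertex centroid, or the area centroid.  We bound the number of
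moves.  For polygons in the unit disk with clearance at least $\delta$ and
area at least $\alpha$, it is at most $(n+\log(1/\alpha))^{O(1)}/\delta$ for
the vertex centroid and $(n/\alpha)^{O(1)}/\delta$ for the area centroid.
The same bounds hold for reaching a shape by inward-only or outward-only
moves.  The factor $1/\delta$ is optimal in all these cases: for every
$n\ge12$, some polygons of area bounded below need $\Omega(1/\delta)$ moves
even to become convex.

When simplicity is not required, as in Problem~60 of The Open Problems
Project, almost every configuration needs exactly $2n-4$ vertex-centroid
moves to become regular, and $2n-2$ moves suffice for every noncollinear
configuration.
\end{abstract}

\noindent\textbf{Keywords.} Centroid control; move counts; clearance;
expansive motions; polygon morphing.

\section{Introduction}\label{sec:introduction}

Can a polygon be made regular by sliding one vertex at a time along its line
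to the centroid?  This is Problem~60 of The Open Problems Project
(TOPP)~\cite{TOPP60}.  Guan~\cite[Theorem~1]{Guan} showed that a simple
polygon can be steered through simple polygons to every target of the same
orientation, for the vertex centroid and for the area centroid, and that
moves in one direction reach every such target up to translation and scale.
That theorem does not bound the number of moves.  A bound in terms of
clearance and conditioning, and the sharp count for unconstrained
regularization, are left open in~\cite[Section~7]{Guan}.  We prove a
polynomial bound with optimal dependence on the clearance, and we determine
the unconstrained count for almost every input.

\paragraph{Model.}
We follow the terminology of~\cite{Guan}.  A configuration
$P=(p_1,\ldots,p_n)$ of $n\ge3$ labeled points in the plane is viewed as a
$2\times n$ matrix.  Write $m(P)$ for the mean of all its vertices and
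$c_i(P)$ for the mean of those other than $p_i$.  A \emph{vertex-centroid
move} slides one vertex $p_i$ straight to
\begin{equation}\label{eq:move}
 c_i(P)+\lambda\bigl(p_i-c_i(P)\bigr),\qquad\lambda\in\R.
\end{equation}
It is \emph{positive} if $\lambda>0$, and it can be undone if $\lambda\ne0$.
A vertex located at $m(P)$ cannot move; this is the \emph{immobile
convention}.

Let $c(P)$ be either $m(P)$ or the area centroid, and put
\[
 u_i=p_i-c(P),\qquad \X_i(P)=\iota_i(u_i),
\]
where $\iota_i(v)$ has $v$ in column $i$ and zeros elsewhere.  For $c=m$,
the flow segments of the fields $\X_i$ are the positive moves.  For the area
centroid, they are the \emph{area-centroid moves}.  A flow segment is
\emph{outward} if its time is positive and \emph{inward} if its time is
negative.  An \emph{execution} is a finite sequence of moves; it runs
\emph{through simple polygons} if the polygon is simple at every instant.
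Straight angles are allowed.  A \emph{homothety} is a map $x\mapsto ax+b$
with $a>0$, and a \emph{shape} is a configuration up to homothety.

The \emph{clearance} of a polygon is the least distance from a vertex to a
nonincident edge.  For $0<\delta,\alpha\le1$, let $\cS_n(\delta,\alpha)$ be
the set of simple $n$-gons in the closed unit disk with clearance at least
$\delta$ and area at least $\alpha$.

\paragraph{Results.}
The first theorem bounds every execution whose existence is asserted
in~\cite[Theorem~1]{Guan}.

\begin{theorem}[Polygon control with a move bound]\label{thm:upper}
There is an absolute constant $C$ with the following property.  Let
$P,Q\in\cS_n(\delta,\alpha)$ have the same orientation, and put
\[
 M=n+\log(1/\alpha)\ \text{ for the vertex centroid},\qquad
 M=n/\alpha\ \text{ for the area centroid}.
\]
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item At most $M^C/\delta$ inward and outward moves take $P$ exactly to $Q$
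      through simple polygons.
\item At most $M^C/\delta$ inward moves take $P$ to a homothetic copy of $Q$
      through simple polygons, and so do at most $M^C/\delta$ outward moves.
\end{enumerate}
\end{theorem}

The open disk of radius $\delta/2$ about the midpoint of a shortest edge
meets no other edge, so one may always take $\alpha=\delta^2/3$.  With no
assumption on area, the bounds are therefore
$(n+\log(1/\delta))^{O(1)}/\delta$ and $(n/\delta)^{O(1)}$, respectively.

\begin{theorem}[Clearance lower bound]\label{thm:lower}
There are constants $\alpha_0>0$ and $\gamma_n>0$ with the following
property.  For every $n\ge12$ and $0<\delta\le\gamma_n$, some
$P\in\cS_n(\delta,\alpha_0)$ needs at least $\gamma_n/\delta$ moves, in
either system, to reach a convex polygon through simple polygons.
\end{theorem}

Thus, for fixed $n\ge12$ and $\alpha\le\alpha_0$, the worst-case count is
$\Theta(1/\delta)$ for both centroids and for two-sided, inward-only and
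outward-only control.  Without the simplicity constraint, the count depends
on $n$ alone.  A configuration is \emph{regular} if it lists the vertices of
a nondegenerate regular $n$-gon in cyclic order, in either orientation.

\begin{theorem}[Move count for TOPP Problem~60]\label{thm:topp}
Allow all vertex-centroid moves~\eqref{eq:move}, under the immobile
convention and with no constraint during the motion.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Almost every configuration can be made regular in $2n-4$ moves, and
      not in fewer.
\item Every noncollinear configuration can be made regular in at most $2n-2$
      moves.
\end{enumerate}
\end{theorem}

\paragraph{Approach.}
A motion in which all vertices move radially at once can be followed
exactly, up to an affine map, by steps of size about $\delta$
(Section~\ref{sec:tracking}).  A projective correction lets any point near
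the centroid serve as the center of such a motion, and five radial motions
compose to one step of an expansive unfolding (Section~\ref{sec:radial}).
Total curvature bounds the number of these steps independently of $\delta$
(Section~\ref{sec:global}).  For the lower bound, we build a polygon in which
every vertex belongs to a pair of nested corners (Section~\ref{sec:lower}).
The unconstrained count reduces to a quadratic equation for the last two
vertices (Section~\ref{sec:counts}).

\paragraph{Related work.}
The counts in~\cite{Guan} are a bound of $6n$ vertex-centroid moves for
planar targets in an unspecified neighborhood of the source, and generic
lower bounds from dimension.  We use the response and zero-sum identities of
that paper, and we use its main theorem once, for $n=4$.  The two-move
placement in Section~\ref{sec:counts} is due to Hawley (2014), whose work we
know through~\cite{Guan}.  His procedure takes $2n-4$ moves when no
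degeneracy occurs, but its last move lets a vertex leave the centroid in an
arbitrary direction.

Expansive motions come from the solution of the carpenter's rule problem by
Connelly, Demaine and Rote~\cite{CDR} and by Streinu~\cite{Streinu}.  Our
lift to homogeneous coordinates is the coning construction of rigidity
theory, applied to expansive motions by Streinu and Whiteley~\cite{SW}.
Izmestiev~\cite{Izmestiev} studied the placement of centroids by projective
maps, and radial motions are projective versions of unidirectional
morphs~\cite{Alamdari}.  If vertices may move in arbitrary directions,
$O(n^2)$ single-vertex moves convexify a simple polygon~\cite{Aichholzer};
Theorem~\ref{thm:lower} excludes any such bound for centroid moves.

\section{Exact tracking by short words}\label{sec:tracking}

Through Section~\ref{sec:global}, fix one of the two systems and the
parameters $n,\delta,\alpha,M$ of Theorem~\ref{thm:upper}.  We write
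$x\lesssim y$ for $x\le M^{O(1)}y$, and $O_*(y)$ for a quantity of norm
$\lesssim y$.  In each lemma, the exponents implied in the conclusion depend
only on those implied in the hypotheses.

A simple polygon is \emph{tame} if all $|p_i|\lesssim1$ and its width (for
the vertex centroid) or its area (for the area centroid) is $\gtrsim1$.  On a
ball of radius $\gtrsim1$ about a tame polygon, $c$ is given by its usual
rational formula, also at nonsimple polygons, and its derivatives of order at
most four are $\lesssim1$.

Let $d_i$ be the derivative of $c$ along $\X_i$, and let $U$ and $D$ be the
matrices with columns $u_i$ and $d_i$.  Differentiation gives
$[\X_i,\X_j]=\iota_i(d_j)-\iota_j(d_i)$.  By~\cite[Section~3]{Guan}, the
\emph{response} $\cR=DU^\T$ is the covariance matrix of the vertices for the
vertex centroid, and four times the covariance matrix of the enclosed region
for the area centroid.  Hence
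\begin{equation}\label{eq:response}
 \cR=\cR^\T\quad\text{and}\quad\|\cR^{-1}\|\lesssim1
 \qquad\text{at every tame polygon.}
\end{equation}
Indeed, the variance of the vertices in any direction is at least
$\mathrm{width}^2/(2n)$, and a strip of width
$\mathrm{area}/(2\,\mathrm{diameter})$ contains at most half of the area.

Let $R$ be the regular $n$-gon inscribed in the unit circle, with first
vertex $(1,0)$ and with the orientation under consideration.

\begin{lemma}[Bounded spanning]\label{lem:span}
At a tame polygon $P$, every $V\in\R^{2\times n}$ can be written as
\begin{equation}\label{eq:span}
 V=\sum_ib_i\X_i(P)+\sum_{i<j}b_{ij}[\X_i,\X_j](P)+BU,
\end{equation}
where $b_i$, $b_{ij}$ and the $2\times2$ matrix $B$ are linear in $V$ and are
$O_*(|V|)$.  If $P=R$ and $n\ne4$, one can take $B=0$.
\end{lemma}

\begin{proof}
The linear combinations of the brackets are the matrices $D\beta$ with
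$\beta$ skew-symmetric.  Put $G=U^\T\cR^{-1}$, so that $DG=I$.  If $V_0D^\T$
is skew-symmetric, then so is
\[
 \beta=GV_0-V_0^\T G^\T-GV_0D^\T G^\T,
\]
and $D\beta=V_0$.  For the first claim, take $B=VD^\T\cR^{-1}$ and
$V_0=V-BU$, for which $V_0D^\T=0$.

At $R$, dihedral symmetry gives $d_i=\kappa u_i$ with
$\kappa=\tr\cR/n\gtrsim1$, so $\X_iD^\T=\kappa u_iu_i^\T$.  Let $\theta_i$ be
the polar angle of $u_i$.  For $n\ne4$, the vectors $(1)_i$,
$(\cos2\theta_i)_i$ and $(\sin2\theta_i)_i$ are orthogonal, with squared
norms $n$, $n/2$ and $n/2$.  Hence the symmetric part of $VD^\T$ equals
$\sum_ib_i\kappa u_iu_i^\T$ with $b_i=O_*(|V|)$ linear in $V$.  Take
$V_0=V-\sum_ib_i\X_i$.
\end{proof}

\begin{lemma}[Exact short words]\label{lem:word}
Let $P$ be tame, $|a_i|\lesssim1$ and $|E|\lesssim1$.  There is
$K\lesssim1$ such that the following holds for $0<h\le1/K$ and
\[
 P'=P+h\sum_ia_i\X_i(P)+h^2E.
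\]
For each direction, $O(n^3)$ moves in that direction take $P$ to $AP'$ while
staying within $Kh$ of $P$, where $A$ is an affine map within $Kh$ of the
identity.  If $P=R$ and $n\ne4$, then $A$ can be taken to be a homothety,
and to be the identity if both directions are allowed.
\end{lemma}

\begin{proof}
First allow both directions.  Running each $\X_i$ in turn for time $ha_i$
leads to $P+h\sum_ia_i\X_i(P)+h^2E_0$ with $|E_0|\lesssim1$.  For $F$ in the
closed unit ball of $\R^{2\times n}$, decompose $V=E+F-E_0$ as
in~\eqref{eq:span}.  Continue by running each $\X_i$ for time $h^2b_i$ and,
for each $i<j$, running $\X_i,\X_j,\X_i,\X_j$ for times
$h,hb_{ij},-h,-hb_{ij}$.  By Taylor's formula, this word of $O(n^2)$ moves
ends at
\[
 W_F=P'+h^2F-h^2BU+O_*(h^3).
\]
With $A_F(x)=x+h^2B(x-c(P))$, the continuous map
$\Phi(F)=h^{-2}(A_FW_F-P')$ satisfies $\Phi(F)=F+O_*(h)$.  For $K$ large,
$F\mapsto F-\Phi(F)$ maps the unit ball to itself.  Brouwer's theorem gives
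a zero of $\Phi$, at which $W_F=A_F^{-1}P'$.

Now fix a direction.  Identify shapes with centered configurations of norm
one.  The $\X_i$ descend to fields $Y_i$ on this sphere, and $\sum_iY_i=0$
because $\sum_i\X_i$ generates homotheties~\cite[Section~4]{Guan}.  A segment
of $Y_i$ whose time $t$ has the wrong sign is thus the flow of
$\sum_{j\ne i}Y_j$ for time $-t$.  Replace it by running every $j\ne i$ for
time $-t/2$, and then again in the reverse order.  This symmetric
splitting~\cite{Strang} has the same Taylor expansion through second order.
So the endpoint $W_F'$ of the new word is continuous in $F$, and its shape is
within $O_*(h^3)$ of that of $W_F$.  Let $H_F$ be the homothety that gives
$W_F'$ the vertex centroid and the second moment of $W_F$.  It is continuous
in $F$ and within $O_*(h)$ of the identity, and $H_FW_F'=W_F+O_*(h^3)$.
Repeat the fixed-point argument with $H_FW_F'$ in place of $W_F$.

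The last assertion is the case $B=0$.
\end{proof}

Orientation-preserving affine maps send executions to executions and preserve
simplicity, direction and the number of moves.  We can therefore let affine
errors accumulate and correct them at the end.  Fix a left-invariant
Riemannian metric on the group of these maps, and let $\len(A)$ be the
distance from $A$ to the identity.  Then $\len(AB)\le\len(A)+\len(B)$ and
$\len(A^{-1})=\len(A)$.

Say that $P$ is \emph{linked} to $P'$ if, for each direction,
$\lesssim1/\delta$ moves in that direction take $P$ through simple polygons
to some $AP'$ with $\len(A)\lesssim1$.  Reversing executions shows that the
relation is symmetric, and a chain of $\lesssim1$ links is again a link.

A path that starts at a simple polygon and has positive clearance stays
simple, since edges can first meet improperly only when a vertex touches a
nonincident edge.

\begin{lemma}[Tracking]\label{lem:track}
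Let $P(t)$, $0\le t\le1$, be a $C^2$ path of tame polygons with clearance
$\gtrsim\delta$ and $|\ddot P|\lesssim1$.  Suppose that
$\dot p_i=a_i(t)u_i+B(t)p_i+b(t)$ for all $i$, with $a_i,B,b=O_*(1)$.  Then
$P(0)$ is linked to $P(1)$.
\end{lemma}

\begin{proof}
Cut $[0,1]$ into $N$ intervals of length $h=1/N$.  The inverse of
$x\mapsto x+h(B(t)x+b(t))$ takes $P(t+h)$ to
$P(t)+h\sum_ia_i(t)\X_i(P(t))+O_*(h^2)$, so Lemma~\ref{lem:word} applies on
each interval.  Choose $N\lesssim1/\delta$ so that $Kh$ is less than a third
of the clearance.  All the words then run through simple polygons.  The total
affine error is a product of $N$ maps of length $\lesssim h$.
\end{proof}

\section{Radial and expansive motions}\label{sec:radial}

A path $P(t)$, $0\le t\le1$, is \emph{radial about} a point $o$ if
$\dot p_i=b_i(t)(p_i-o)$ for smooth functions $b_i$ with
$|b_i|,|\dot b_i|\lesssim1$.

\begin{lemma}[Change of center]\label{lem:radial}
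Let $P$ be tame.  There is $\eta\gtrsim1$, depending only on the tameness
bounds, with the following property.  If $|o-c(P)|\le\eta$, and a path of
simple polygons is radial about $o$, stays within $\eta$ of $P$ and has
clearance $\gtrsim\delta$, then its endpoints are linked.
\end{lemma}

\begin{proof}
For $y\in\R^2$, consider the projective map
\[
 \phi_y(x)=o+\frac{x-o}{1-\langle y,x-o\rangle}.
\]
At $y=0$, $P'=P$ and $o=c(P)$, the function $c(\phi_yP')-o$ vanishes, and its
derivative in $y$ is $\sum_id_iu_i^\T=\cR$.  By~\eqref{eq:response} and the
derivative bounds for $c$, the implicit function theorem applies on a
neighborhood of radius $\gtrsim1$.  Along the given path it yields
$y(t)=O_*(\eta)$ with
\[
 c\bigl(\phi_{y(t)}P(t)\bigr)=o,\qquad |\dot y|,|\ddot y|\lesssim1.
\]
For small $\eta\gtrsim1$, the maps $\phi_{sy(t)}$, $0\le s\le1$, send
segments to segments and are $2$-bi-Lipschitz on a disk containing the
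polygons.  So they preserve simplicity, tameness and the order of the
clearance.  The path $\phi_{y(t)}P(t)$ is radial about its own centroid $o$,
and Lemma~\ref{lem:track} links its endpoints.

It remains to link $P'$ to $\phi_yP'$ at the two ends.  Along
$s\mapsto\phi_{sy}P'$, with current centroid $c$, a vertex at $x$ has
velocity
\[
 \langle y,x-o\rangle(x-o)
 =\langle y,x-o\rangle(x-c)+\langle y,x-o\rangle(c-o).
\]
The last term is affine in $x$, so Lemma~\ref{lem:track} applies again.
\end{proof}

Let $J$ be rotation by $\pi/2$.  An \emph{expansive field} on a polygon is a
continuous vector field $v$ on its boundary curve that agrees on each edge
$e$ with an infinitesimal rigid motion $\rho_e(x)=\omega_eJx+b_e$ and
satisfies
\begin{equation}\label{eq:expansive}
 \langle v(x)-v(y),x-y\rangle\ge0\qquad\text{for all $x,y$ on the curve.}
\end{equation}
Write $P+tv$ for the polygon with vertices $p_i+tv(p_i)$.  The point of the
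next lemma is that its step size does not depend on $\delta$.

\begin{lemma}[Five-center decomposition]\label{lem:five}
Let $P$ be tame with clearance at least $\delta$, and let $v$ be an expansive
field on $P$ with $|\omega_e|,|b_e|\lesssim1$.  There is $t_0\gtrsim1$ such
that $P$ is linked to $P+tv$ for $0<t\le t_0$.
\end{lemma}

\begin{proof}
\emph{The path.}  Put the origin at $c(P)$.  Write $\hat x=(x,1)\in\R^3$, and
let $[X]$ be the point with homogeneous coordinates $X$.  Define
$w(x)=(v(x),-\langle v(x),x\rangle)$.  On an edge $e$,
\[
 w(x)=\Omega_e\hat x,\qquad
 \Omega_e=\begin{pmatrix}\omega_eJ&b_e\\-b_e^\T&0\end{pmatrix}.
\]
For a small symmetric $3\times3$ matrix $S$, let $P_S$ have vertices
$[\hat p_i+Sw(p_i)]$.  Adding a multiple of $\hat o\hat o^\T$ to $S$ adds a
multiple of $\hat o$ to each coordinate vector, so it moves $P_S$ radially
about $o$.

Take $\eta\le1$ from Lemma~\ref{lem:radial} and a point $o_1$ with
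$|o_1|=\eta$, to be chosen below.  Put $o_2=-o_1$, $o_3=Jo_1$, $o_4=-Jo_1$
and $o_5=0$.  With $s=t/(2\eta^2)$,
\[
 s\hat o_1\hat o_1^\T+s\hat o_2\hat o_2^\T+s\hat o_3\hat o_3^\T
 +s\hat o_4\hat o_4^\T-4s\hat o_5\hat o_5^\T=t\diag(1,1,0).
\]
Starting from $S=0$, add these five terms linearly, one after another.  This
joins $P$ to $P+tv$ by five radial paths, on which $S$ is positive
semidefinite and $\|S\|\le8s$.  For small $t_0\gtrsim1$ they stay within
$\eta$ of $P$.  By Lemma~\ref{lem:radial}, it suffices to show that their
clearance is $\gtrsim\delta$.

\emph{The choice of $o_1$.}  For a vertex $p$ and a nonincident edge $e$, put
\[
 z=v(p)-\rho_e(p),\qquad \xi=w(p)-\Omega_e\hat p=(z,-\langle z,p\rangle).
\]
Then $|\xi|\lesssim|z|$.  Since $\rho_e$ is rigid, \eqref{eq:expansive} gives
\begin{equation}\label{eq:halfplane}
 \langle z,x-p\rangle\le0\qquad(x\in e).
\end{equation}
The pairs with $z\ne0$ define at most $n^2$ lines $\langle z,x-p\rangle=0$.
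On the circle of radius $\eta$, the points within $\gamma\eta$ of a given
line have angular measure $O(\sqrt\gamma)$.  Taking $\gamma$ to be a small
multiple of $n^{-4}$, we find $o_1$ at distance $\gtrsim1$ from all these
lines, so that $|\xi^\T\hat o_1|\gtrsim|\xi|$ for every pair.  Consequently
\begin{equation}\label{eq:coercive}
 \xi^\T S\xi\gtrsim\|S\|\,|\xi|^2
\end{equation}
on all five paths.  Indeed, $S$ is a multiple of $\hat o_1\hat o_1^\T$ on the
first, dominates $s\hat o_1\hat o_1^\T$ on the next three, and dominates
$t\diag(1,1,0)$ on the last.

\emph{The clearance.}  The matrix $I+S\Omega_e$ defines a projective map
that is $2$-bi-Lipschitz on a disk containing all points considered.  It
takes $e$ to the corresponding edge of $P_S$.  The point that it takes to the
vertex of $P_S$ corresponding to $p$ is $p'=[\hat p+\zeta]$, where
\[
 \zeta=(I+S\Omega_e)^{-1}S\xi
 =S^{1/2}\bigl(I+S^{1/2}\Omega_eS^{1/2}\bigr)^{-1}S^{1/2}\xi.
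\]
For small $t_0$ we have $|\zeta|\le2\|S\|\,|\xi|\le\frac12$ and
$\xi^\T\zeta\ge\frac12\xi^\T S\xi$.  By~\eqref{eq:coercive},
\[
 \langle z,p'-p\rangle=\frac{\xi^\T\zeta}{1+\zeta_3}
 \gtrsim|\xi|\,|\zeta|\gtrsim|z|\,|p'-p|.
\]
With~\eqref{eq:halfplane}, this gives $\dist(p',e)\gtrsim|p'-p|$; if $z=0$,
then $p'=p$ and the bound is trivial.  Also
$\dist(p',e)\ge\delta-|p'-p|$.  The two bounds together give
$\dist(p',e)\gtrsim\delta$.
\end{proof}

\section{Global move bounds}\label{sec:global}

We use the infinitesimal carpenter's rule theorem~\cite[Section~3]{CDR}: a
nonconvex simple polygon without straight angles has vertex velocities $v_i$
such that $\langle v_i-v_j,p_i-p_j\rangle$ is zero for adjacent vertices and
positive for all other pairs of distinct vertices.

\begin{lemma}[Unfolding]\label{lem:unfold}
Every $P\in\cS_n(\delta,\alpha)$ is linked to a tame convex polygon with
clearance at least $\delta$.
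\end{lemma}

\begin{proof}
\emph{One step.}  If the current polygon is not convex, suppress its straight
vertices, apply the theorem just quoted, and extend the velocities linearly
along the edges.  For $x$ on an edge $e$, the left side
of~\eqref{eq:expansive} equals $\langle\rho_e(y)-v(y),x-y\rangle$, which is
affine in $x$; the same holds in $y$.  So the inequality passes from the
vertices to the curve, and $v$ is a nonrigid expansive field.  Subtract a
rigid motion and rescale so that $v=0$ on an edge at $p_1$ and
$\max_e|\omega_e|=1$.  Then $|v|$ is at most the perimeter.

For $t\ge0$, the map $x\mapsto x+tv(x)$ decreases no distance on the curve,
so it preserves simplicity and does not decrease the clearance.  Nor does it
decrease the area (compare~\cite{CDR}).  Indeed, by Kirszbraun's theorem its
inverse extends to a $1$-Lipschitz map of the plane, and by degree the image
of the new region under this map covers the old region.

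The edge $e$ turns by $\arctan(t\omega_e)$, and its length is multiplied by
at most $e^{t^2/2}$.  Let $\tau_i\in(-\pi,\pi)$ be the turning angle at
$p_i$, and let $\omega_{i-1},\omega_i$ belong to the incoming and outgoing
edges.  If $\tau_i=0$, then $\omega_{i-1}=\omega_i$ by construction.
Otherwise, \eqref{eq:expansive} for $p_{i-1},p_{i+1}$ gives
$\tau_i(\omega_i-\omega_{i-1})\le0$.  Thus each turning angle is constant or
moves toward zero.  A \emph{step} increases $t$ until $t=t_0$ or another
vertex becomes straight; here $t_0\le1$ will be fixed below.  One edge has
$\omega_e=0$ and another has $|\omega_e|=1$, so a step with $t=t_0$ lowers
$\sum_i|\tau_i|$ by at least $\arctan t_0\ge t_0/2$.  Straight vertices stay
straight.  Hence a run of consecutive steps has at most
$2\pi n/t_0+n\le8n/t_0$ members.

\emph{Keeping the polygon tame.}  Put $k=\lceil\log_2(16n^2/\alpha)\rceil$,
so $k\lesssim1$.  For the area centroid, take steps until the polygon is
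convex.  For the vertex centroid, do the same, but before each step and at
the end, repeat the following as long as the width is below $1/k$.
\emph{Stretch} the plane by the factor $2$ across a narrowest strip
containing the polygon, keeping $p_1$ fixed.  A stretch is a link with no
moves.  It doubles the area, decreases no distance, and adds at most $n/k$ to
the perimeter.

Require $t_0\le1/(16n(k+1))$.  As long as at most $k$ stretches have
occurred, the perimeter is at most
\[
 (2n+n)\,e^{4n(k+1)t_0}\le4n.
\]
A $k$th stretch would make the area at least $16n^2$, which is impossible at
this perimeter.  So there are fewer than $k$ stretches.  Since $p_1$ never
moves, all polygons lie in the disk of radius $2n+1$.  They have area at
least $\alpha$, and for the vertex centroid they have width at least $1/k$
before each step and at the end.  These tameness bounds do not depend on
$t_0$.  We can therefore fix $t_0\gtrsim1$ in advance so that
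Lemma~\ref{lem:five} applies to every step.  The process ends after
$\lesssim1$ links.
\end{proof}

\begin{lemma}[Convex polygons]\label{lem:convex}
Every tame convex polygon with clearance at least $\delta$ is linked to $R$.
\end{lemma}

\begin{proof}
The centroid of a convex polygon is at distance at least $\mathrm{width}/n$
from its boundary; for the area centroid this follows from the classical
bound $\mathrm{width}/3$.  So the centroid of a tame convex polygon has depth
$\gtrsim1$.  Seen from a point of depth $\gtrsim1$, an edge of length
$\gtrsim\delta$ subtends an angle $g$ with
\begin{equation}\label{eq:gaps}
 g\gtrsim\delta,\qquad\pi-g\gtrsim1.
\end{equation}

Translate the centroid to the origin, and give the vertices polar coordinates
$(r_i,\theta_i)$.  First interpolate each $1/r_i$ linearly to $1$.  This
preserves convexity, which on fixed rays is a system of linear inequalities
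in the $1/r_i$.  Then interpolate the $\theta_i$ linearly to the angles of
$R$.  The bounds~\eqref{eq:gaps} persist.  We obtain a path of length
$\lesssim1$ through tame convex polygons whose edges have length
$\gtrsim\delta$.  It suffices to link any two polygons $P,P'$ on this path
whose distance is at most a suitably small $\eta'\gtrsim1$.

Take $\eta$ from Lemma~\ref{lem:radial}, and decrease it to at most half the
depth of $c(P)$.  Some line through $o_1=c(P)$ makes an angle of at least
$\pi/(2n)$ with every line $o_1p_i$.  Let $o_2$ lie on it at distance $\eta$
from $o_1$.  The lines $o_1p_i$ and $o_2p_i$ cross at an angle $\gtrsim1$.
Hence, for small $\eta'$, the lines $o_1p_i$ and $o_2p_i'$ meet at a point
$p_i''=p_i+O_*(\eta')$.  The linear interpolations from $P$ to $P''$ and from
$P''$ to $P'$ are radial about $o_1$ and $o_2$, and they stay within $\eta$
of $P$.

During the first, the edges subtend the same angles at $o_1$ as those of $P$.
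During the second, they subtend the same angles at $o_2$ as those of $P'$.
So each polygon is star-shaped about the current center.  Each vertex is at
distance $\gtrsim1$ from that center and, by~\eqref{eq:gaps}, at angular
distance $\gtrsim\delta$ from the sector of every nonincident edge.  The
clearance is thus $\gtrsim\delta$, and Lemma~\ref{lem:radial} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a direction.  By Lemmas~\ref{lem:unfold} and~\ref{lem:convex},
$\lesssim1/\delta$ moves in that direction take $P$ to some $AR$, and take
some $A'R$ to $Q$, where $\len(A^{-1}A')\lesssim1$.  It remains to join $AR$
to $A'R$.

We claim that every polygon in some ball of radius $\gtrsim1$ about $R$ is
reached from $R$ by $O(n^3)$ moves through simple polygons, exactly in
case~(i) and up to homothety in case~(ii).  For $n\ne4$, this is
Lemma~\ref{lem:word} with $a_i=0$ and with $Kh$ equal to a third of the
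clearance of $R$.

For $n=4$, any fixed neighborhood and any fixed number of moves will do.
Work with polygons in case~(i) and with shapes in case~(ii).  The set reached
from $R$ in at most $j$ moves is $\sigma$-compact, and
by~\cite[Theorem~1]{Guan} these sets cover all simple quadrilaterals of the
given orientation.  By Baire's theorem, one of them has an interior point.
By~\cite[Theorem~1]{Guan} again, a fixed word takes this point to $R$.  That
word is a local diffeomorphism and runs through simple polygons from all
nearby points, which proves the claim.

Subdivide a shortest path in the affine group to write
$A^{-1}A'=C_1\cdots C_j$, with $j\lesssim1$ and every $C_iR$ in this ball.
Affine images of the executions in the claim lead from $AR$ to $AC_1R$, then
to $AC_1C_2R$, and finally to $A'R$.  In case~(ii) this holds up to
homothety, because the homotheties form a normal subgroup.  Appending the
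execution from $A'R$ to $Q$, or its homothetic image, completes the proof.
\end{proof}

\section{Nested corners}\label{sec:lower}

Suppose that a vertex lies just inside the corner at another vertex, and that
the line through the outer vertex and the centroid does not enter the corner.
Then neither vertex can move far in one move.  We arrange this for all
vertices at once.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In this proof, constants may depend on $n$.

\emph{A pinwheel.}  Take vectors $V_0,V_1,V_2$ with sum zero and
$\det(V_k,V_{k+1})=1$, indices modulo $3$, and put
\[
 r_k=\tfrac16(5V_k+V_{k+1}),\qquad t_k=2V_{k+1}-V_k.
\]
The hexagon $H=r_0t_0r_1t_1r_2t_2$ bounds the union of the triangle
$V_0V_1V_2$ and the three disjoint triangles $V_{k+1}t_kr_{k+1}$.  It is
simple, convex at each $t_k$ and reflex at each $r_k$, and its area centroid
is $0$ by symmetry.  Let $c=\lambda x$, where $x$ lies in the triangle
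$V_0V_1V_2$ and $|\lambda|\le1/13$.  Then
\begin{align*}
 \det(r_k-c,t_k-c)&=\tfrac{11}6\bigl(1-\det(c,V_{k+1}-V_k)\bigr)>0,\\
 \det(t_k-c,r_{k+1}-c)&=-\tfrac13+\tfrac16\det(c,8V_{k+1}-5V_k)\le-\tfrac16.
\end{align*}
At a vertex $a$ of $H$, let $\zeta_a$ be the vector to its neighbor along an
edge $t_kr_{k+1}$, and let $\xi_a$ be the vector to its other neighbor.  The
two inequalities say that
\begin{equation}\label{eq:corner}
 \det(a-c,\xi_a)\text{ and }\det(a-c,\zeta_a)
 \text{ are nonzero and have the same sign.}
\end{equation}

\emph{Folding three edges.}  Write $n-9=j_0+j_1+j_2$ with positive integers
that differ by at most one.  Put $a^{(l)}=a+\varepsilon(\zeta_a+l\xi_a)$, and
let $P_\varepsilon$ be the $n$-gon obtained by replacing each edge
$t_{k-1}r_k$ with the chain
\[
 t_{k-1},\ r_k^{(j_k)},\ \ldots,\ r_k^{(2)},\ r_k^{(1)},\ t_{k-1}^{(1)},\ r_k.
\]
The vectors $\xi_{t_{k-1}}$ and $\xi_{r_k}$ point to opposite sides of the
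old edge; let their signed heights over it be $-h'<0$ and $h>0$.  The three
long edges of the chain have heights $0,-\varepsilon h',-\varepsilon h'$ at
their ends near $t_{k-1}$, and $j_k\varepsilon h,\varepsilon h,0$ at their
ends near $r_k$.  So for small $\varepsilon$ they meet only at shared
vertices.  Magnified by $1/\varepsilon$ about a vertex $a$ of $H$, the
polygon converges to the rays from $0$ along $\xi_a$ and $\zeta_a$, the
segment through the points $\zeta_a+l\xi_a$, and two rays along $\zeta_a$
from the ends of this segment.  In this limit no edges cross and no vertex
lies on a nonincident edge.  Hence $P_\varepsilon$ is simple for small
$\varepsilon$, with clearance $\Omega(\varepsilon)$.

At the limit $P_0$, the area is that of $H$ and the area centroid is $0$.
The vertex centroid is $\sum_kj_kr_k/n$, which is either $0$, or $\pm r_k/n$
with $n\ge13$.  So~\eqref{eq:corner} holds for both centroids.

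\emph{All moves are short.}  Call $(a,b)$ a \emph{nested pair} if $a$ is a
vertex of $H$ and $b=a^{(l)}$; we keep these names as the vertices move.
Every vertex belongs to a nested pair.  Choose a small compact neighborhood
$\mathcal N$ of $P_0$, independent of $\varepsilon$, on which $c$ is smooth
and the following hold for every nested pair.  The two edges at $a$ are
longer than $|b-a|$, they turn in the same direction as in $H$, and they
satisfy~\eqref{eq:corner} with the current centroid.  Moreover, $a-c$ and
$b-c$ have positive components along one fixed vector.  No polygon in
$\mathcal N$ is convex.

Parametrize an execution from $P_\varepsilon$ through simple polygons by
total absolute flow time.  (A move with $\lambda\le0$ begins with an inward
flow of infinite duration, so it is covered too.)  Speeds are bounded on
$\mathcal N$, so an execution that reaches a convex polygon first spends a
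time $T>0$ in $\mathcal N$, with $T$ independent of $\varepsilon$.  During
this time, $b$ stays in the open convex cone spanned by the edges at $a$,
since it could leave only by touching one of them.  By~\eqref{eq:corner}, the
determinant
\[
 \Delta=\det(a-c,b-c)=\det(a-c,b-a)
\]
therefore satisfies $|\Delta|=\Theta(|b-a|)$.  Along the flow of $\pm\X_i$,
\[
 \dot\Delta=\pm\chi\Delta-\det(\dot c,b-a),
\]
where $\chi=1$ if the active vertex is $a$ or $b$, and $\chi=0$ otherwise.
Thus $|\dot\Delta|=O(|\Delta|)$, and Gr\"onwall's inequality gives
$|b-a|=O(\varepsilon)$ on $[0,T]$.  A move of $a$ or $b$ changes a fixed
component of $b-a$ monotonically, at a rate bounded away from zero.  So every
move occupies time $O(\varepsilon)$ within $[0,T]$, and there are
$\Omega(1/\varepsilon)$ moves.

Finally, scale by an absolute constant to fit the unit disk, and take
$\varepsilon$ proportional to $\delta$.
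\end{proof}

\section{Unconstrained move counts}\label{sec:counts}

We now take $c=m$ and allow every $\lambda$ in~\eqref{eq:move}.  Put
$\mu=1/(n-1)$.  If $p_i\ne m(P)$, let $L_i(P)$ be the line through $p_i$,
$m(P)$ and $c_i(P)$; one move takes $p_i$ to any point of this line.  We
write $q_i$ for the vertices of $Q$.

\begin{lemma}[The last two vertices]\label{lem:end}
Let $P$ and $Q$ agree except at the labels $f$ and $l$, and let $o$ be the
mean of their other $n-2$ vertices.  Suppose that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item neither $o,p_l,p_f$ nor $o,p_l,q_f$ are collinear;
\item $q_f\notin L_f(P)$;
\item $L_l(Q)$ is defined, and $p_l$ and $q_f$ lie strictly on the same side
      of it.
\end{enumerate}
Then four moves, of $f,l,f,l$ in turn, take $P$ to $Q$.
\end{lemma}

\begin{proof}
Put the origin at $o$, so that $x=q_f$ and $y=p_l$ form a basis.  We look for
intermediate positions $x'$ of $f$ and $y'$ of $l$ with
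\begin{equation}\label{eq:middle}
 x'=x+s(x-\mu y'),\qquad y'=y+t(y-\mu x').
\end{equation}
If $\mu^2st\ne1$, this system has a unique solution.  With
$\nu=\mu(1-\mu^2)>0$, it satisfies
\begin{equation}\label{eq:solved}
\begin{aligned}
 (1-\mu^2st)(x'-\mu y)&=(1+s)(x-\mu y)-\nu st\,y,\\
 (1-\mu^2st)(y'-\mu x)&=(1+t)(y-\mu x)-\nu st\,x.
\end{aligned}
\end{equation}
The line $L_f(P)$ passes through $\mu y$.  By~(a) and~(b), it has a direction
$x-\mu y-\nu Ay$ with $A\ne0$.  The line $L_l(Q)$ passes through $\mu x$.
By~(c), it has a direction $y-\mu x-\nu Bx$ with $B>0$.

The quadratic $(z-A)(z-B)-ABz$ takes the values $AB$ at $z=0$ and $-AB^2$ at
$z=B$.  These have opposite signs, so it has two distinct nonzero real roots.
Choose a root $z\ne\mu^{-2}$, and put $s=z/A-1$ and $t=z/B-1$.  Then
\[
 st=z=A(1+s)=B(1+t)\ne0.
\]
By~\eqref{eq:solved}, $x'\in L_f(P)$ and $y'\in L_l(Q)\setminus\{\mu x\}$.
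So the first move can take $p_f$ to $x'$, and the last can take $y'$ to
$q_l$.  By~\eqref{eq:middle}, the two middle moves, with $\lambda=1+t$ and
$\lambda=1/(1+s)$, take $y$ to $y'$ and $x'$ to $x$.
\end{proof}

If $p_i\ne p_j$, exactly two regular polygons $Q$ have $q_i=p_i$ and
$q_j=p_j$, and they are mirror images in the line $p_ip_j$.  We call them
\emph{pinned} at $i,j$.

\begin{proof}[Proof of Theorem~\ref{thm:topp}]
\emph{Lower bound.}  For positive moves this is the dimension count
of~\cite[Section~6]{Guan}; we must also handle $\lambda=0$.  Let $Z_k$ be the
semialgebraic set of configurations that can be made regular in at most $k$
moves, and let $C_i=\{P:p_i=c_i(P)\}$.  We show by induction that
\[
 \dim Z_k\le k+4,\qquad \dim(Z_k\cap C_i)\le k+3.
\]
This is clear for $k=0$.  Let $P\in Z_{k+1}\setminus Z_k$, so that a move of
some vertex $j$ takes $P$ to some $P'\in Z_k$.  If $\lambda\ne0$, then $P$ is
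determined by $P'$ and $\lambda$.  If $\lambda=0$, it is determined by
$P'\in Z_k\cap C_j$ and $p_j$.  Both cases give dimension at most $k+5$.  If
also $P\in C_i$, then $j\ne i$, and the equation $p_i=c_i(P)$ recovers $p_j$
from $P'$; this gives dimension at most $k+4$.  Hence $Z_{2n-5}$ has measure
zero.

\emph{Triangles.}  For a noncollinear triangle, slide $p_1$ along its median
until $|p_1-p_2|=|p_3-p_2|$.  The median of $p_2$ is now a perpendicular
bisector, and one more move makes the triangle equilateral.  From now on let
$n\ge4$.

\emph{Generic upper bound.}  We first choose a pinned $Q$ and unpinned labels
$f,l$ satisfying~(c).  For $n\ge5$, pin at $4,5$ and take $l=2$.  The line
$L_2(Q)$ separates $q_1$ from $q_3$, so $f=1$ or $f=3$ works unless $p_2$
lies on it.  For $n=4$, suppose that one of the eight angles between a
diagonal and a side exceeds $\pi/4$, say $\angle p_1p_3p_4$.  For one of the
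two squares pinned at $3,4$, the diagonal $L_1(Q)$ strictly separates $p_1$
from $p_4$, so $l=1$ and $f=2$ work.  If all eight angles are at most
$\pi/4$, each diagonal of $P$ lies in the disk having the other as a
diameter.  The diagonals then have equal length, which happens on a null set.

There are finitely many such choices.  It suffices to show, for each of them,
that for almost every $P$ the other $n-4$ unpinned vertices can be placed in
two moves each, with $p_l$ fixed, so that~(a) and~(b) hold at the end.

Treat these vertices in a fixed order, by Hawley's placement.  When it is the
turn of $i$, let $z$ be the current value of $c_f$, and put $e=p_f-z$,
$\Delta=q_i-p_i$ and $h=\det(\Delta,p_i-z)$.  Suppose that $h\ne0$ and that
$e$ is parallel to neither $\Delta$ nor $p_i-z$.  Move $f$ so that the
centroid is $z+he/\det(\Delta,e)$, a point of the line $p_iq_i$ other than
$p_i$.  Then move $p_i$ to $q_i$.  The new $e$ is a nonzero multiple of
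\[
 nh\,e-\mu\det(\Delta,e)\,\Delta,
\]
which is an invertible linear function of the old one.  At every stage, $z$,
$\Delta$ and $h$ are independent of the initial $p_f$.  Since $z$ contains
the summand $\mu p_l$, for almost every choice of the other vertices each $h$
is nonzero, and $o,p_l,q_f$ are not collinear at the end.  Each remaining
requirement excludes one direction of $e$ at one stage, and hence one line of
initial positions $p_f$.  By Fubini's theorem and Lemma~\ref{lem:end},
$2(n-4)+4$ moves suffice almost everywhere.  This proves~(i).

\emph{Choosing the target in~\textup{(ii)}.}  On the labels with $u_i\ne0$,
join $i$ to $j$ if $u_i,u_j$ are independent.  The $u_i$ span the plane and
sum to zero, so every degree is at least two, and the graph has a cycle.  The
pairs that are antipodal in a regular polygon form a matching.  Since $P$ is
not collinear, at most one pair has all the other $n-2$ points coincident.  A
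matching and one more edge contain no cycle, so some edge $\{f,l\}$ is of
neither kind.

We pin $Q$ at two other labels so that, after possibly exchanging $f$ and
$l$, the vectors
\[
 u=p_l-m(P),\qquad u'=q_f-m(Q)
\]
are independent.  If this fails for both mirror images and both orders of
$f,l$, then each of the radii to $q_f$ and $q_l$ is parallel or perpendicular
to the pinned chord.  As they are not antipodal, they are perpendicular, and
$4$ divides $n$.  For $n=4$ the chord would make the angle $\pi/4$ with them,
so failure is impossible.  For $n\ge8$, one of the other $n-2$ points differs
from at least three of the rest.  The three corresponding chords of a regular
polygon have distinct directions, so one of these pins succeeds.

\emph{The execution in~\textup{(ii)}.}  We move both $P$ and $Q$, using only
moves that can be undone.  For a sign $\sigma$ and large $\Lambda$, move
$p_l$ to $p_l+\sigma\Lambda u$ and $q_f$ to $q_f+\Lambda u'$.  Then, for each
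of the other $n-4$ unpinned labels $i$ in turn, move vertex $i$ in both
configurations to the intersection of its two current lines $L_i$.  As
$\Lambda\to\infty$, the directions of these lines tend to $u$ and $u'$.  By
induction, the intersections exist and converge, while the points $c_i$ go to
infinity.  So these moves have $\lambda\ne0$.

The resulting configurations $P^*,Q^*$ agree except at $f$ and $l$, and the
mean $o$ of their other vertices converges.  In the limit, all displacements
in $P$ are parallel to $u$ and all those in $Q$ are parallel to $u'$.  Hence
\[
 \det(u,p_f-o)\to\tfrac{n-1}{n-2}\det(u,p_f-m(P)),\qquad
 \det(u',q_l-o)\to\tfrac{n-1}{n-2}\det(u',q_l-m(Q)),
\]
and both limits are nonzero by the choice of $\{f,l\}$.  The first limit and
the independence of $u,u'$ give~(a) and~(b) for large $\Lambda$.  The side of
$L_l(Q^*)$ on which a point $x$ lies is the sign of
$\psi(x)=\det(c_l(Q^*)-q_l,x-q_l)$, and
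\[
 \psi(q_f^*)=(1-\mu)\Lambda\det(u',q_l-o)+O(1),\qquad
 \psi(p_l^*)=\sigma\mu\Lambda^2\det(u',u)+O(\Lambda).
\]
So~(c) holds for one choice of $\sigma$.  Go from $P$ to $P^*$, apply
Lemma~\ref{lem:end}, and undo the moves from $Q$ to $Q^*$.  This takes
$(n-3)+4+(n-3)=2n-2$ moves.
\end{proof}

\section{Discussion}\label{sec:discussion}

For fixed $n\ge12$ and area bounded below, Theorems~\ref{thm:upper}
and~\ref{thm:lower} determine the order of the move count in both systems.
We have not optimized the exponent $C$, and we count moves, not the time
needed to compute them.

Some gaps remain when the area shrinks with the clearance.  For the vertex
centroid and fixed $n\ge12$, the worst case is $\delta^{-1+o(1)}$, but we do not
know whether the logarithmic factor, which comes from the stretches in
Lemma~\ref{lem:unfold}, can be removed.  For the area centroid, we do not
know whether thin polygons force a higher power of $1/\delta$.

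Without the simplicity constraint, the worst case over noncollinear inputs
is $2$ for triangles and lies between $2n-4$ and $2n-2$ for $n\ge4$; we have
not determined its exact value.  The words of Section~\ref{sec:counts} may
carry a vertex across the centroid, so the sharp count for positive moves
also remains open.

\end{document}
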